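\documentclass[12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BA}{\mathbb{A}}\newcommand{\BC}{\mathbb{C}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BR}{\mathbb{R}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}\newcommand{\CH}{\mathcal{H}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fP}{\mathfrak{P}}\newcommand{\fA}{\mathfrak{A}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\M}{\mathrm{M}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\End}{\mathrm{End}}\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\tor}{\mathrm{tor}}\newcommand{\ab}{\mathrm{ab}}
\newcommand{\vol}{\mathrm{vol}}\newcommand{\diag}{\mathrm{diag}}\newcommand{\Red}{\mathrm{Red}}
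\newcommand{\Sel}{\mathrm{Sel}}\newcommand{\dd}{\mathrm{d}}
\newcommand{\wh}{\widehat}\newcommand{\ov}{\overline}
\renewcommand{\mod}{\ \mathrm{mod}\ }
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\font\cyr=wncyr10
\newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Cubic theta functions and the $3$-part of the BSD formula]{Cubic theta functions and the $3$-part of a BSD formula related to the Sylvester conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E_n$ be the elliptic curve $x^3+y^3=n$. For primes $p\equiv 4,7\mod 9$ modulo which $3$ is not a cube, Hu, Shu and Yin showed that the Birch and Swinnerton-Dyer conjecture gives the correct power of $3$ in $|\Sha(E_p)|\cdot|\Sha(E_{3p^2})|$. We give a short proof of their theorem and of the explicit Gross-Zagier formula behind it. The proof needs no local period integral and no machine computation.
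\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to give a short proof of a theorem of Hu, Shu and Yin \cite{HSY} on the Birch and Swinnerton-Dyer (BSD) conjecture for two elliptic curves arising in the cube sum problem. For a positive cube-free integer $n$, write $E_n$ for the plane cubic $X^3+Y^3=nZ^3$ with origin $O=(1:-1:0)$. When $n\geq 3$ the group $E_n(\BQ)$ is torsion free, so $n$ is a sum of two rational cubes exactly when this group has positive rank. For primes the guiding problem has been the following.

\begin{conj}[Sylvester \cite{Syl}, Selmer \cite{Selmer}]
The group $E_p(\BQ)$ is infinite for every prime $p\equiv 4,7,8\mod 9$.
\end{conj}

The classes $4$ and $7$ were announced by Elkies in 1994. Dasgupta and Voight \cite{DV} proved them when $3$ is not a cube modulo $p$, by means of Heegner points on $X_0(3^5)$. Recent preprints of Yin (see \cite{Yin}) and of Burungale and Tian \cite{BT} settle the whole conjecture.

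We are concerned with leading terms. Write $\Sha(E_n)$, $\Omega_n$ and $c_\ell(E_n)$ for the Tate-Shafarevich group over $\BQ$, the real N\'eron period and the Tamagawa numbers of $E_n$, and $\wh{h}_\BQ$ for the N\'eron-Tate height over $\BQ$. If $E_p(\BQ)$ has rank $1$ with generator $P$ and $E_{3p^2}(\BQ)$ has rank $0$, then the product of the two conjectural BSD formulae reads
\begin{equation}\label{bsd}
|\Sha(E_p)|\cdot|\Sha(E_{3p^2})|=\frac{L'(1,E_p)}{\Omega_p\,\wh{h}_\BQ(P)}\cdot\frac{L(1,E_{3p^2})}{\Omega_{3p^2}}\cdot\frac{|E_p(\BQ)_\tor|^2}{\prod_\ell c_\ell(E_p)}\cdot\frac{|E_{3p^2}(\BQ)_\tor|^2}{\prod_\ell c_\ell(E_{3p^2})}.
\end{equation}
The theorem we reprove is the main result of \cite{HSY}.

\begin{thm}\label{Main}
Suppose that the prime $p$ is $4$ or $7$ modulo $9$ and that $3$ is not a cube in $\BF_p$. Then $E_p(\BQ)$ has rank $1$, $E_{3p^2}(\BQ)$ has rank $0$, each side of \eqref{bsd} lies in $\BQ^\times$, and the two sides have the same $3$-adic valuation, namely $0$.
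\end{thm}

Here is the idea of the proof. Put $K=\BQ(\sqrt{-3})$ and define $e\in\{1,2\}$ by
\[p\equiv 1+3e\mod 9.\]
The Borweins' cubic theta functions satisfy $a^3=b^3+c^3$, and hence
\[(b+c)^3+(-a)^3=3bc(b+c).\]
The right side is $9$ times a cube, so this identity is a modular parametrization $f$ of $E_9$. Let $\tau_0$ be a suitable elliptic point of $\Gamma_0(3)$. The associated torus acts on modular functions, and its units at $3$ simply multiply the two coordinates of $f$ by cube roots of unity.

This one fact is used twice. First, it twists $f(p\tau_0)$ into a point of $E_p$ over the ring class field of conductor $p$. The trace $R\in E_p(K)$ of that point is not divisible by $\sqrt{-3}$, as one sees from a single homomorphism $E_p(K)\to\BF_p^\times$. Second, it shows that the sum of $f$ and its translate by $\sqrt{-3}$ is an eigenvector for the whole torus at $3$. The general Gross-Zagier formula of Cai, Shu and Tian \cite{CST14} is stated for such eigenvectors, so it applies directly and gives the following form of the height formula of \cite{HSY}.

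\begin{thm}\label{GZ}
For every prime $p\equiv 4,7\mod 9$,
\[\frac{L'(1,E_p)L(1,E_{3p^2})}{\Omega_p\Omega_{3p^2}}=\frac{9}{e}\cdot\wh{h}_\BQ(R).\]
\end{thm}

The plan of comparing a height formula with a non-divisibility statement and a descent is that of \cite{CST17} and \cite{HSY}. In \cite{HSY} the formula of \cite{CST14} is applied to the newform. This requires a Waldspurger period integral at $3$, which is evaluated through compact induction, the local Langlands correspondence and the Kirillov model; the later paper \cite{SY} proceeds in the same way. That step disappears here. So do the automorphism group of $X_0(3^5)$ with its numerically determined action on $E_9$, the appeal to the main congruence of \cite{DV}, and the determination of the complex conjugate of the Heegner point.

No result of \cite{HSY} or \cite{DV} is used below. Apart from classical facts, we quote the general formula of \cite{CST14} with the Tunnell-Saito criterion, and the finiteness theorem of Gross-Zagier and Kolyvagin. These are inputs of \cite{HSY} as well.

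Several ideas are borrowed. The use of $E_9$, the eta quotient $\xi$ below, and the idea of comparing reductions at the two primes above $p$ by a congruence of Kronecker type are due to Dasgupta and Voight. Lemma \ref{cong} is the split analogue of the usual congruence for Heegner points \cite[Proposition 3.7]{Gross}; a Frobenius comparison with a base CM point is also central in \cite{BT}. Reading off the action of a torus from automorphisms of the parametrized curve goes back to the treatment of $X_0(36)$ in \cite{CST14,CST17}, and Theorem \ref{action} may be seen as a geometric counterpart of the minimal vectors in \cite{HSY}. The descent is classical \cite{Selmer,Cassels,Satge} and is included for completeness.

Section \ref{Heegner} constructs $f$ and $R$. Section \ref{Nondiv} proves the non-divisibility of $R$. Theorem \ref{GZ} is proved in Section \ref{EGZ}, and Theorem \ref{Main} in Section \ref{BSD}.

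\section{Modular actions on the Heegner point}\label{Heegner}
Throughout, $p\equiv 1+3e\mod 9$ is a prime with $e\in\{1,2\}$, and
\[\omega=\exp(2\pi i/3),\qquad \lambda=1+2\omega=\sqrt{-3},\qquad \CO_K=\BZ[\omega].\]
We let $\CO_K$ act on $E_n$ by $[\omega](X:Y:Z)=(X:Y:\omega Z)$. Then $E_n[\lambda]$ is the locus $Z=0$, and $\zeta\mapsto(1:-\zeta:0)$ is an isomorphism $\mu_3\simeq E_n[\lambda]$. For $\zeta,\zeta'\in\mu_3$ we have
\begin{equation}\label{diag}
(\zeta X:\zeta'Y:Z)=[\zeta\zeta'](X:Y:Z)+(\zeta:-\zeta':0).
\end{equation}
Indeed, the two maps agree at $O$, and both multiply the invariant differential
\[\nu_n=\frac{\dd(X/Z)}{3(Y/Z)^2}\]
by $\zeta\zeta'$.

\subsection{Modular functions and reciprocity}
In the upper half plane $\CH$ take the point $\tau_0=e+(\omega-1)/3$. The normalized embedding $\rho:K\to\M_2(\BQ)$ with fixed point $\tau_0$ is given by
\[\rho(\omega)=\mat{1}{-1}{3}{-2}\quad(e=1),\qquad \rho(\omega)=\mat{4}{-7}{3}{-5}\quad(e=2).\]
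We use it to regard the finite id\`eles $\wh{K}^\times$ as a subgroup of $\GL_2(\BA_f)$. We write $\omega_3,\lambda_3$ for the images of $\omega,\lambda$ in $K_3^\times\subset\wh{K}^\times$, and $t\mapsto\sigma_t$ for the Artin map that sends uniformizers to arithmetic Frobenius elements.

Let $\CF$ be the field of modular functions of all levels with Fourier coefficients in $\BQ^\ab$. Let $U(m,n)\subset\GL_2(\wh{\BZ})$ consist of the matrices whose upper right entry is divisible by $m$ and whose lower left entry is divisible by $n$. By \cite[Chapter 6, especially Theorems 6.23 and 6.31]{Shimura}, $\GL_2(\BA_f)$ acts on the field $\CF$. Written on the left, this action has the following properties.
\begin{itemize}
\item[(S1)] A matrix $\gamma\in\GL_2(\BQ)^+$ acts by $F\mapsto F\circ\gamma^{-1}$. A function with rational Fourier coefficients that is invariant under $U(m,n)\cap\SL_2(\BZ)$ is fixed by $U(m,n)$.
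\item[(S2)] An element whose determinant is a norm from $\wh{K}^\times$ fixes the constant $\omega\in\CF$.
\item[(S3)] If $F\in\CF$ is finite at $\tau_0$, then $F(\tau_0)\in K^\ab$ and $F(\tau_0)^{\sigma_t}=(tF)(\tau_0)$ for $t\in\wh{K}^\times$.
\end{itemize}
Put $U=U(9,27)$. The change of variable $z=\tau/9$ identifies the modular curve $X_U$ with $X_0(3^5)$ over $\BQ$. On functions fixed by $U$, a matrix in $\GL_2(\BZ[1/3])^+$ acts in the same way as its component at $3$.

Put $\chi_n(t)=(\sqrt[3]{n})^{\sigma_t-1}$ and $\chi=\chi_{3p}=\chi_9^2\chi_p$. The classical formula for the discriminant of a pure cubic field shows that $\chi_9$, $\chi_p$, $\chi$ are ring class characters of conductors $9$, $3p$, $9p$. We need two values:
\begin{equation}\label{values}
\chi(\lambda_3)=1,\qquad \chi_p(\omega_3)=\omega^{-e}.
\end{equation}
The first holds because $\chi$ is cubic and $\lambda_3^2\in\BQ_3^\times$. For the second, the tame symbol \cite[Chapter V, Proposition 3.4]{Neukirch} gives $\chi_p(\omega_\fp)=\omega^{-(p-1)/3}=\omega^{-e}$ at each of the two primes $\fp\mid p$. Since $\chi_p$ is trivial on $K^\times$ and unramified outside $3p$, we get $\chi_p(\omega_3)=\omega^{2e}=\omega^{-e}$.

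\subsection{The modular parametrization}
With $q=\exp(2\pi i\tau)$, let
\[a=\sum_{m,n\in\BZ}q^{m^2+mn+n^2},\qquad b=\frac{\eta(\tau)^3}{\eta(3\tau)},\qquad c=\frac{3\eta(3\tau)^3}{\eta(\tau)}.\]
The functions $b,c$ have no zeros in $\CH$. By \cite[Section 2]{BBG},
\begin{equation}\label{Borwein}
a^3=b^3+c^3,\qquad a(\tau)-b(\tau)=3c(3\tau),\qquad a(\tau)-c(\tau)=b(\tau/3).
\end{equation}
Put $u=b/a$, $v=c/a$, $T=\smat{1}{1}{0}{1}$ and $W=\smat{0}{-1}{3}{0}$. The inversion formulae for $\eta$ and for the theta series $a$ give $(a,b,c)\circ W=-i\sqrt{3}\,\tau\cdot(a,c,b)$. So $(u,v)\circ W=(v,u)$, and clearly $(u,v)\circ T=(u,\omega v)$. It follows that
\begin{equation}\label{law}
(u,v)\circ\gamma=(\omega^{-k}u,\ \omega^{j}v)\qquad\text{for }\gamma=\mat{*}{j}{3k}{*}\in\Gamma_1(3),
\end{equation}
because $\gamma\mapsto(j,k)\mod 3$ is a homomorphism and $\Gamma_1(3)$ is generated by $T$ and $WTW^{-1}=\smat{1}{0}{-3}{1}$. By (S1), $u$ and $v$ are fixed by $U(3,9)$.

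Define
\[\xi=\frac{\eta(\tau)\eta(3\tau)}{\eta(\tau/3)\eta(9\tau)},\qquad d=\frac{(b+c-a)\,\xi}{3}\in q^{1/9}\left(1+q^{1/3}\BQ[[q^{1/3}]]\right),\]
and
\[(x,y)=\left(\frac{-a}{d},\frac{b+c}{d}\right)\quad(e=1),\qquad (x,y)=\left(\frac{b+c}{d},\frac{-a}{d}\right)\quad(e=2).\]
Let $\phi$ be the normalized newform attached to $E_9$, a curve of conductor $3^5$.

\begin{prop}\label{param}
The functions $x,y$ are holomorphic on $\CH$, are fixed by $U$, and satisfy $x^3+y^3=9$. The resulting $\BQ$-morphism $f=(x:y:1):X_0(3^5)\to E_9$ sends $\infty$ to $O$, and
\[f(\tau+3)=[\omega]f(\tau),\qquad f^*(3\nu_9)=\pm2\pi i\,\phi(z)\,\dd z.\]
\end{prop}
\begin{proof}
The first identity in \eqref{Borwein} gives $(b+c-a)^3=3(b+c)(a-b)(a-c)$, and the other two give $(a-b)(a-c)\xi^3=3bc$. Therefore
\begin{equation}\label{d}
9d^3=3bc(b+c)=(b+c)^3-a^3,\qquad \left(\frac{b+c}{d}\right)^3=\frac{3(b+c)^2}{bc}.
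\end{equation}
So $x^3+y^3=9$, and $x,y$ have no poles in $\CH$.

By Ligozat's criterion \cite{Ligozat}, a product $\prod_{m\mid N}\eta(mz)^{r_m}$ of weight $0$ is invariant under $\Gamma_0(N)$ if $24$ divides both $\sum mr_m$ and $\sum Nr_m/m$, and $\prod m^{r_m}$ is a square. For $\xi=\eta(9z)\eta(27z)/(\eta(3z)\eta(81z))$ and $N=3^5$, both sums are $-48$ and the product is $1$. Hence $U$ fixes $\xi$, and it fixes $x,y\in\BQ(u,v,\xi)$.

The expansion of $d$ gives $f(\infty)=O$ and $d(\tau+3)=\omega d(\tau)$. Finally, $f^*(3\nu_9)=\dd x/y^2$ is a multiple of $\phi(z)\dd z$ by Eichler-Shimura theory and multiplicity one. Its leading term is $\pm\dd(q^{1/9})$, and $q^{1/9}=\exp(2\pi iz)$.
\end{proof}

\subsection{The action of the torus}

\begin{thm}\label{action}
\begin{itemize}
\item[1.] We have $x(\tau_0)=0$, so that $\theta=y(\tau_0)$ is a cube root of $9$.
\item[2.] For every $t\in\CO_{K,3}^\times$,
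\[tx=\chi_9(t)\chi_p(t)\,x,\qquad ty=\chi_9(t)\,y.\]
\end{itemize}
\end{thm}
\begin{proof}
For both values of $e$, formula \eqref{law} gives
\begin{equation}\label{omega}
(u,v)\circ\rho(\omega)=(\omega^{-1}u,\omega^{-1}v).
\end{equation}
As $\rho(\omega)$ fixes $\tau_0$, the holomorphic function $1/u=a/b$ vanishes at $\tau_0$. Hence $(c/b)^3=-1$ there. At $\tau_0$ the number $q$ is real, so $c/b$ is a real multiple of $q^{1/3}$, and thus of $\exp((2e-1)\pi i/3)$. If $e=1$, then $c/b\neq-1$, so $d(\tau_0)\neq0$ by \eqref{d}, and $x=-a/d$ vanishes at $\tau_0$. If $e=2$, then $c/b=-1$, and $x(\tau_0)=0$ by the second formula in \eqref{d}.

Put $s=u+v$. Then $x/y$ equals $-1/s$ if $e=1$ and $-s$ if $e=2$. The group $\CO_{K,3}^\times$ is generated by $\omega_3$ and $\pm(1+3\CO_{K,3})$. The latter subgroup lies in $U(3,9)$, so it fixes $s$, and $\chi_p$ is trivial on it. By \eqref{omega} and (S1) we have $\omega_3s=\omega s$, so $\omega_3(x/y)=\omega^{-e}x/y$. In view of \eqref{values} and (S2), this proves
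\[t(x/y)=\chi_p(t)\,x/y\qquad(t\in\CO_{K,3}^\times).\]
Consequently $t$ fixes $y^3=9/(1+(x/y)^3)$, and $ty=\zeta y$ for a constant $\zeta\in\mu_3$. Evaluating at $\tau_0$ and using (S3), we get $\theta^{\sigma_t}=\zeta\theta$. So $\zeta=\chi_9(t)$.
\end{proof}

Let $\CO_p=\BZ+p\CO_K$ and let $H_p$ be its ring class field, of degree $(p-1)/3$ over $K$. Let $g\in\GL_2(\BA_f)$ have component $\diag(1,p)$ at $p$ and $1$ elsewhere. The rational matrix $\diag(1,p)$ lies in $gU$, so $(gf)(\tau)=f(p\tau)$. Since $p$ splits in $K$, the element $g$ fixes the constant $\omega$. Since the lower left entry of $\rho(\omega)$ is prime to $p$,
\begin{equation}\label{order}
\wh{K}\cap g\M_2(\wh{\BZ})g^{-1}=\wh{\CO}_p.
\end{equation}
Consider the isomorphism of plane cubics
\[\iota:E_9\longrightarrow E_p,\qquad (X:Y:Z)\longmapsto\left(\theta Z:-Y:X/\sqrt[3]{p}\right).\]

\begin{coro}\label{Q}
The point
\[Q=\iota(f(p\tau_0))=\left(1:-\frac{y(p\tau_0)}{\theta}:\frac{x(p\tau_0)}{\theta\sqrt[3]{p}}\right)\]
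belongs to $E_p(H_p)$.
\end{coro}
\begin{proof}
By (S3) it suffices to show that every $t\in\wh{\CO}_p^\times$ multiplies $gx$ by $\chi_9\chi_p(t)$ and $gy$ by $\chi_9(t)$. For $t\in\CO_{K,3}^\times$ this follows from Theorem \ref{action}, as $t$ commutes with $g$. If the component of $t$ at $3$ is trivial, then $g^{-1}tg\in U$ by \eqref{order}, and $\chi_9(t)=\chi_p(t)=1$.
\end{proof}

Our Heegner point is
\[R=\Tr_{H_p/K}\,Q\in E_p(K).\]

\section{Non-divisibility of the Heegner point}\label{Nondiv}
Put $\varepsilon=3^{(p-1)/3}\in\BF_p^\times$. This is a cube root of unity, and $\varepsilon=1$ exactly when $3$ is a cube modulo $p$. The cubic $E_1$ is smooth modulo $p$, so every prime $\fP\mid p$ of $\ov{\BQ}$ gives a homomorphism
\[\Red_\fP:E_p(\ov{\BQ})\longrightarrow E_1(\ov{\BF}_p),\qquad (X:Y:Z)\longmapsto(X:Y:\sqrt[3]{p}\,Z)\mod\fP.\]

\begin{lem}\label{cong}
For every $\fP\mid p$ and every $\sigma\in\Gal(H_p/K)$ we have $\Red_\fP(Q^\sigma)=(1:-\varepsilon:0)$.
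\end{lem}
\begin{proof}
Let $\Lambda=\BZ+\BZ\tau_0/9$ and $\Lambda'=\BZ+\BZ p\tau_0/9$. The points $\tau_0$ and $p\tau_0$ of $X_0(3^5)$ classify the curves $A=\BC/\Lambda$ and $A'=\BC/\Lambda'$, each with the subgroup generated by $3^{-5}$. The inclusion $\Lambda'\subset\Lambda$ gives an isogeny $\psi:A'\to A$ of degree $p$ which matches these subgroups. Both curves have complex multiplication by orders of $K$, in which $p$ splits. So over a large enough number field they have good ordinary reduction at $\fP$.

We claim that $\psi$ is inseparable modulo $\fP$. If not, its dual $A\to A'$ is. The kernel of the dual is then the kernel of reduction on $A[p]$, which is stable under $\End(A)$. This forces $\End(A)\subset\End(A')$, which is false because $\Lambda\otimes\BZ_p=\CO_K\otimes\BZ_p$ while $\Lambda'\otimes\BZ_p=\CO_p\otimes\BZ_p$.

Thus $\psi$ reduces to the Frobenius isogeny followed by an isomorphism. In other words, the Frobenius map of $X_0(3^5)_{\BF_p}$ takes the reduction of $p\tau_0$ to that of $\tau_0$. By the N\'eron mapping property $f$ extends to the smooth models over $\BZ_{(p)}$, and its reduction commutes with Frobenius. So Frobenius takes the reduction of $f(p\tau_0)$ to $(0:\theta:1)$. Since Frobenius is injective on points and
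\[(\varepsilon\theta)^p\equiv\varepsilon\cdot9^{(p-1)/3}\,\theta\equiv\theta\mod\fP,\]
we obtain $x(p\tau_0)\equiv0$ and $y(p\tau_0)\equiv\varepsilon\theta$.

Writing $Q=(1:Y:Z)$, this says that $Y\equiv-\varepsilon$ and $pZ^3\equiv0$ modulo $\fP$. As these congruences hold for all $\fP\mid p$, they hold for all conjugates of $Q$.
\end{proof}

\begin{thm}\label{nondiv}
Assume that $3$ is not a cube modulo $p$. Then neither $R$ nor the rational point $R+\ov{R}$ lies in $[\lambda]E_p(K)+E_p(K)_\tor$. In particular both have infinite order.
\end{thm}
\begin{proof}
Let $\fp\mid p$ be a prime of $K$, and let $\fP\mid\fp$. Write $S\in E_p(K)$ as $(X:Y:Z)$ with coordinates integral and coprime at $\fp$. Since $p$ is a uniformizer at $\fp$, the equation $X^3+Y^3=pZ^3$ forces $X$ and $Y$ to be units. Hence $\Red_\fP(S)$ lies in $E_1[\lambda]\simeq\mu_3$, and
\[r_\fp:E_p(K)\longrightarrow\mu_3(\BF_p),\qquad S\longmapsto -Y/X\mod\fp\]
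is a homomorphism. Put $r=r_\fp r_{\ov{\fp}}$, so that
\[r(X:Y:Z)=\mathrm{N}_{K/\BQ}(Y/X)\mod p.\]

This formula shows that $r(\ov{S})=r(S)$ and $r([\omega]S)=r(S)$. The second relation means that $r$ is trivial on $[\lambda]E_p(K)$. Reduction is injective on torsion points of $3$-power order, so the only such points in $E_p(K)$ are the three points $(1:-\zeta:0)$, where $r=1$. As $r^3=1$, it follows that $r$ is trivial on $E_p(K)_\tor$.

By Lemma \ref{cong}, $r_\fp(R)=r_{\ov{\fp}}(R)=\varepsilon^{(p-1)/3}=\varepsilon^e$. Since $\varepsilon$ has order $3$, we get $r(R)=\varepsilon^{2e}\neq1$ and $r(R+\ov{R})=\varepsilon^{4e}\neq1$.
\end{proof}

\section{The explicit Gross-Zagier formula}\label{EGZ}
\subsection{The test vector}
The field $\CF$ is the function field over $\BQ$ of the tower of modular curves $X_V$, where $V$ runs over the open compact subgroups of $\GL_2(\BA_f)$. So $E_9(\CF)$ is the group of $\BQ$-morphisms from these curves to $E_9$. Let $\Pi\subset E_9(\CF)\otimes\BQ$ be spanned by the morphisms that take all cusps to torsion points. By the Manin-Drinfeld theorem, $\Pi$ contains $f$ and is the representation $\pi_{E_9}$ of \cite{YZZ} and \cite[Section 1.2]{CST14}, the Hodge class being represented by a cuspidal divisor.

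As explained there, each $V$ determines a $\GL_2(\BA_f)$-invariant symmetric form $(\cdot,\cdot)_V$ on $\Pi$, with $(F,F)_V=\deg F$ for morphisms $F:X_V\to E_9$ in $\Pi$. These forms differ only by the scalar $\vol(X_V)$. Thus, for groups $V$ containing $-1$, the form $\vol(V)(\cdot,\cdot)_V$ does not depend on $V$.

Since $\omega\in\CF$, the endomorphism $[\omega]$ acts on $\Pi$. It commutes with the elements described in (S2). Put
\[h=g(f+\lambda_3f)\in\Pi.\]

\begin{prop}\label{test}
We have $th=[\chi(t)]h$ for all $t\in K_3^\times$, and $(h,h)_U=2e\deg f$.
\end{prop}
\begin{proof}
Theorem \ref{action} and \eqref{diag} give $tf=[\chi(t)]f$ in $\Pi$ for $t\in\CO_{K,3}^\times$. Hence $th=[\chi(t)]h$ for these $t$. The scalar $\lambda_3^2$ fixes $f$, so $\lambda_3h=h$, in agreement with $\chi(\lambda_3)=1$. This proves the first assertion.

For the second, it is enough to show that $\lambda_3f=f$ if $e=2$, and that $\lambda_3f$ is orthogonal to $f$ if $e=1$. We have
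\[\rho(\lambda)=-W\mat{-2}{1}{3}{-2}\quad(e=1),\qquad \rho(\lambda)=-W\mat{-2}{3}{9}{-14}\quad(e=2).\]
By \eqref{law}, $\lambda_3$ sends $(u,v)$ to $(\omega v,\omega^{-1}u)$ if $e=1$, and to $(v,u)$ if $e=2$. Recall that $x^3$ and $y^3$ are rational functions of $s^3$, where $s=u+v$.

If $e=2$, then $\lambda_3$ fixes $s$. So it fixes $x/y$ and multiplies $y$ by some $\zeta\in\mu_3$. As $\lambda_3^2$ acts trivially, $\zeta=1$. Thus $\lambda_3f=f$.

If $e=1$, then $\lambda_3s=\omega^{-1}Ts$, where we now regard $T$ as an element of $\GL_2(\BQ_3)$. So the coordinates of $\lambda_3f$ and $Tf$ have the same cubes, and \eqref{diag} gives $\lambda_3f=[\zeta]Tf$ in $\Pi$ for some $\zeta\in\mu_3$. The element $\delta=\diag(4,1)\in\GL_2(\BQ_3)$ fixes $f$ and the constant $\omega$, and $\delta T=T^4\delta$. Since $T^3f=[\omega^{-1}]f$ by Proposition \ref{param}, we get $\delta\lambda_3f=[\omega^{-1}]\lambda_3f$. Therefore
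\[3(f,\lambda_3f)_U=\left(f,(1+\delta+\delta^2)\lambda_3f\right)_U=0.\qedhere\]
\end{proof}

Let $\fA=\smat{\BZ_3}{\BZ_3}{3\BZ_3}{\BZ_3}$, which contains $\CO_{K,3}$. Let $\CR$ be the order of $\M_2(\BA_f)$ that agrees with $g\M_2(\wh{\BZ})g^{-1}$ away from $3$ and has
\[\CR_3=\CO_{K,3}+9\fA.\]
Since $\fA/\CR_3\simeq(\BZ/9\BZ)^2$, the order $\CR_3$ has index $3^5$ in $\M_2(\BZ_3)$. So $\CR$ has discriminant $3^5$, and $\CR\cap\wh{K}=\wh{\CO}_p$ by \eqref{order}.

The ring $\CR_3$ is local with residue field $\BF_3$, so its units fill $2/3$ of its additive volume. The group $U_3$ is the unit group of an Eichler order of the same index, and fills $4/9$ of it. Hence $\vol(\CR^\times)=\frac32\vol(U)$, and
\begin{equation}\label{norm}
(h,h)_{\CR^\times}=\frac{4e}{3}\deg f.
\end{equation}

\subsection{Periods}
Write $(\phi,\phi)$ for the integral of $|\phi(z)|^2$ over $\Gamma_0(3^5)\backslash\CH$ with respect to Lebesgue measure.

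\begin{lem}\label{period}
The curves $E_p$ and $E_{3p^2}$ have additive reduction at $3$, and
\[8\pi^2(\phi,\phi)=3\sqrt{3}\,p\,\Omega_p\Omega_{3p^2}\deg f.\]
\end{lem}
\begin{proof}
Let $n=p$ or $3p^2$. The substitution $x_1=3nZ/(X+Y)$, $2y_1+1=9n(X-Y)/(X+Y)$ takes $E_n$ to
\[y_1^2+y_1=x_1^3-(27n^2+1)/4,\]
and $\nu_n$ to $\dd x_1/(2y_1+1)$. This integral model has discriminant $-3^9n^4$. The only exponent above $11$ is the exponent $13$ of $3$ for $n=3p^2$. It cannot be lowered to $1$, since a curve with $j$-invariant $0$ never has multiplicative reduction. So the model is minimal, its reduction at $3$ is additive, and $\nu_n$ is a N\'eron differential.

For every $n$, the real isomorphism $E_1\to E_n$ that scales $Z$ pulls $\nu_n$ back to $n^{-1/3}\nu_1$. Let $\Omega$ be the integral of $|\nu_1|$ over the connected curve $E_1(\BR)$. Then
\[\Omega_p\Omega_{3p^2}=3^{-1/3}p^{-1}\Omega^2.\]
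The period lattice of $\nu_1$ is an $\CO_K$-module, is stable under complex conjugation, and meets $\BR$ in $\BZ\Omega$. So it is $\Omega\CO_K$ or $\Omega\lambda^{-1}\CO_K$. In the second case $\Omega/3$ would give a nonzero real point of $E_1[\lambda]$, and there is none. Hence $\int_{E_1(\BC)}|\nu_1\wedge\ov{\nu}_1|=\sqrt{3}\,\Omega^2$. As $3\nu_9$ corresponds to $3^{1/3}\nu_1$, Proposition \ref{param} yields
\[8\pi^2(\phi,\phi)=\deg f\int_{E_9(\BC)}|3\nu_9\wedge3\ov{\nu}_9|=3^{2/3}\sqrt{3}\,\Omega^2\deg f.\qedhere\]
\end{proof}

\subsection{The height formula}
We now state the case of \cite[Theorem 1.5]{CST14} that we need. That theorem is an explicit form of the formula of Yuan, Zhang and Zhang \cite{YZZ}. Let $\langle\cdot,\cdot\rangle_K$ be the N\'eron-Tate pairing over $K$, so that $\langle S,S\rangle_K=2\wh{h}_\BQ(S)$. Both it and $(\cdot,\cdot)_{\CR^\times}$ are extended $K$-bilinearly after tensoring with $K$ over $\BQ$.

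\begin{thm}[Cai-Shu-Tian]\label{CST}
Let $h^+,h^-\in\Pi\otimes_\BQ K$ be nonzero vectors, fixed by $\CR_\ell^\times$ for all $\ell\neq3$, on which $K_3^\times$ acts by $\chi$ and $\chi^{-1}$ respectively. Put
\[\CZ^\pm=\sum_{t\in\Pic(\CO_p)}\chi(t)^{\mp1}\,h^\pm(\tau_0)^{\sigma_t}\in E_9(K^\ab)\otimes_\BZ K.\]
Then the Rankin-Selberg $L$-series with its Euler factor at $3$ removed satisfies
\[{L^{(3)}}'(1,E_9,\chi)=\frac{8\pi^2(\phi,\phi)}{2\sqrt{3}\,p}\cdot\frac{\langle\CZ^-,\CZ^+\rangle_K}{(h^-,h^+)_{\CR^\times}}.\]
\end{thm}

In the notation of \cite{CST14}, this is the case $N=3^5$, $D_K=-3$, $c=9p$, for which $\Sigma=\Sigma_1=\Sigma_D=\{3\}$, $c_1=p$ and $u_1=1$. Since $c_1$ is prime to $N$, every order of discriminant $N$ meeting $\wh{K}$ in $\wh{\CO}_p$ is admissible. The theorem has a hypothesis on local root numbers, which is automatic at infinity. By Tunnell and Saito \cite{Tunnell,Saito}, at a prime $\ell$ it says that $\Pi_\ell\otimes\chi$ has a nonzero $K_\ell^\times$-invariant functional. This holds for $\ell\neq3$ because $\Pi_\ell$ is a principal series, and for $\ell=3$ because we may pair with $h^+$.

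\begin{proof}[Proof of Theorem \ref{GZ}]
Twisting $E_9$ over $K$ by $\chi^{\pm1}$ gives $E_p$ and $E_{3p^2}$, so
\[L(s,E_9,\chi)=L(s,E_p)L(s,E_{3p^2}).\]
The Euler factor at $3$ is trivial by Lemma \ref{period}, and $E_p$ has root number $-1$ \cite{Liverance}. So the left side in Theorem \ref{CST} is $L'(1,E_p)L(1,E_{3p^2})$.

For an element $m$ of $\Pi$ or of $E_9(K^\ab)\otimes\BQ$, write $m=m^++m^-$ after tensoring with $K$, where $[\omega]m^\pm=\omega^{\pm1}m^\pm$. If $B$ is an $[\omega]$-invariant symmetric form on the span of $m$ and $[\omega]m$, then $m^+$ and $m^-$ are isotropic, and so
\begin{equation}\label{iso}
B(m,m)=2B(m^-,m^+).
\end{equation}
This applies to the height pairing. It also applies to $m=h$ and $(\cdot,\cdot)_{\CR^\times}$, since on the span in question $[\omega]$ acts as any $t\in K_3^\times$ with $\chi(t)=\omega$.

By \eqref{norm} and \eqref{iso}, the components $h^\pm$ of $h$ are nonzero. By Proposition \ref{test} and (S2) they satisfy the other hypotheses of Theorem \ref{CST}. The cycles $\CZ^\pm$ are then the components of
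\[\CZ=\sum_{t\in\Pic(\CO_p)}[\chi(t)^{-1}]\,h(\tau_0)^{\sigma_t}\in E_9(K^\ab)\otimes\BQ.\]

It remains to compare $\CZ$ with $R$. The map $\iota$ is linear, so it sends $O$ to a flex. Hence it differs by a $3$-torsion point from an isomorphism of elliptic curves $\iota_0:E_9\to E_p$. Up to a unit of $\CO_K$, the map $\iota_0$ is $(X:Y:Z)\mapsto(X:Y:3Z/\sqrt[3]{3p})$, and so
\[\iota_0(S)^{\sigma_t}=\iota_0\left([\chi(t)^{-1}]S^{\sigma_t}\right).\]
By (S3), $h(\tau_0)=f(p\tau_0)+f(p\tau_0)^{\sigma_{\lambda_3}}$. Since $\chi(\lambda_3)=1$, we get modulo torsion
\[\iota_0(h(\tau_0))=Q+Q^{\sigma_{\lambda_3}},\qquad \iota_0(\CZ)=\Tr_{H_p/K}\left(Q+Q^{\sigma_{\lambda_3}}\right)=2R.\]
Thus $\langle\CZ,\CZ\rangle_K=8\wh{h}_\BQ(R)$. Theorem \ref{CST}, with \eqref{iso}, \eqref{norm} and Lemma \ref{period}, now gives
\[L'(1,E_p)L(1,E_{3p^2})=\frac32\,\Omega_p\Omega_{3p^2}\deg f\cdot\frac{8\,\wh{h}_\BQ(R)}{\frac{4e}{3}\deg f}=\frac{9}{e}\,\Omega_p\Omega_{3p^2}\,\wh{h}_\BQ(R).\qedhere\]
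\end{proof}

\section{The $3$-part of the Birch and Swinnerton-Dyer formula}\label{BSD}
In this section $3$ is not a cube modulo $p$.

\begin{prop}\label{sha}
The $\CO_K$-modules $E_p(K)$ and $E_{3p^2}(K)$ have ranks $1$ and $0$, and
\[\Sha(E_p)[3]=\Sha(E_{3p^2})[3]=0.\]
\end{prop}
\begin{proof}
Let $n=p$ or $3p^2$. We have $H^1(K,E_n[\lambda])\simeq K^\times/K^{\times3}$. By \eqref{diag}, the translations by $E_n[\lambda]$ are the maps $(X:Y:Z)\mapsto(\zeta X:\zeta^{-1}Y:Z)$. So the homogeneous space attached to $\alpha\in K^\times$ is
\[C_\alpha:\quad \alpha X^3+\alpha^{-1}Y^3=nZ^3.\]
Let $\Sel_n\subset K^\times/K^{\times3}$ be the group of classes $\alpha$ for which $C_\alpha$ has points everywhere locally. It contains $n$, since $(1:0:1)\in C_n$. In the exact sequence
\begin{equation}\label{seq}
0\longrightarrow E_n(K)/[\lambda]E_n(K)\longrightarrow\Sel_n\longrightarrow\Sha(E_n/K)[\lambda]\longrightarrow0,
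\end{equation}
the first term has order $3^{1+k_n}$, where $k_n$ is the $\CO_K$-rank of $E_n(K)$.

Let $\alpha\in\Sel_n$ and let $w$ be a finite place of $K$. We make two observations.
\begin{itemize}
\item[(a)] If $w\nmid n$, then $3\mid w(\alpha)$. Otherwise the three coefficients of $C_\alpha$ have distinct valuations modulo $3$, and there is no local point.
\item[(b)] If $w\mid n$ and $w(\alpha)=0$, then $\alpha$ is a cube modulo $n\CO_{K,w}$. Indeed $w(n)\in\{1,2\}$, so $X$ and $Y$ are units in any primitive local solution, and $\alpha^2\equiv(-Y/X)^3$.
\end{itemize}
Write $p=\varpi\ov{\varpi}$ with $\varpi\equiv1\mod3$.

Let $n=p$. By (a), $\Sel_n$ lies in the group generated by $\omega,\varpi,\ov{\varpi}$. Since $9\nmid p-1$, the unit $\omega$ is not a cube modulo $\varpi$, and (b) shows that $\omega\notin\Sel_n$. So $|\Sel_n|\leq9$. On the other hand $k_n\geq1$ by Theorem \ref{nondiv}.

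Let $n=3p^2$ and $\alpha\in\Sel_n$. After multiplying by a power of $n$, we may assume by (a) that $\alpha=\omega^i\varpi^j\ov{\varpi}^k$. The unit cubes modulo $3$ are $\pm1$, so (b) at $\lambda$ gives $3\mid i$. Cubic reciprocity gives
\[\left(\frac{\ov{\varpi}}{\varpi}\right)_3=\left(\frac{\varpi}{\ov{\varpi}}\right)_3=\ov{\left(\frac{\ov{\varpi}}{\varpi}\right)_3},\]
so $\ov{\varpi}$ is a cube modulo $\varpi$. The class of $\alpha n^j$ is represented by $3^j\ov{\varpi}^{k+2j}$, and (b) at $\varpi$ shows that $3^j$ is a cube in $\BF_p$. Hence $3\mid j$, and by symmetry $3\mid k$. So $|\Sel_n|=3$.

Now \eqref{seq} gives $k_p=1$, $k_{3p^2}=0$, and $\Sha(E_n/K)[\lambda]=0$ in both cases. Hence $\Sha(E_n/K)[3]=0$. As $[K:\BQ]$ is prime to $3$, the group $\Sha(E_n)[3]$ injects into it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Theorems \ref{GZ} and \ref{nondiv}, $L'(1,E_p)L(1,E_{3p^2})\neq0$. So $E_p$ and $E_{3p^2}$ have analytic ranks $1$ and $0$. By the theorem of Gross-Zagier and Kolyvagin \cite{GZ,Kolyvagin}, these are also their ranks over $\BQ$, and both Tate-Shafarevich groups are finite. By Proposition \ref{sha}, the left side of \eqref{bsd} is a positive integer prime to $3$.

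Neither curve has a nonzero rational torsion point. Tate's algorithm, whose output is listed in \cite[Table 1]{ZK}, gives $c_p(E_p)=c_p(E_{3p^2})=3$ and $c_3(E_p)=e$, all other Tamagawa numbers being $1$. By Theorem \ref{GZ}, the right side of \eqref{bsd} therefore equals
\begin{equation}\label{rhs}
\frac{1}{e^2}\cdot\frac{\wh{h}_\BQ(R)}{\wh{h}_\BQ(P)}.
\end{equation}
Choose a generator $G$ of the free rank one $\CO_K$-module $E_p(K)/E_p(K)_\tor$, and write $R=[\beta]G$ and $P=[\beta']G$ in it. Theorem \ref{nondiv} shows that $\lambda\nmid\beta$. It also shows that $\lambda\nmid\beta'$, because $R+\ov{R}$ is an integer multiple of $P$. Hence
\[\wh{h}_\BQ(R)/\wh{h}_\BQ(P)=\mathrm{N}_{K/\BQ}(\beta)/\mathrm{N}_{K/\BQ}(\beta')\]
is a nonzero rational number of $3$-adic valuation $0$, and so is \eqref{rhs}.
\end{proof}

\begin{remark}
The following numerical check of the constants is not part of the proof. For $p=7$, the first terms of the $q$-expansions give $(x/y)(7\tau_0)^3\approx-7/8$, which corresponds to $Q=(-1:2:1)$. This agrees with Lemma \ref{cong}, where $\varepsilon=2$. Moreover $Q$ generates $E_7(\BQ)$ and $R=2Q$, so \eqref{rhs} equals $1$.
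\end{remark}

\end{document}
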